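\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{paragraph}{section}
\newtheorem{mainthm}{Theorem}[section]
\newtheorem{prop}{Proposition}[paragraph]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SA}{\mathcal{S}}
\newcommand{\TA}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Par}{\mathscr{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\vec}{\underline}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}

\title{The spectrum of the M\"oller transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The squared character values of a symmetric group, divided by the orders of the centralizers, form a doubly stochastic matrix. Its action on functions on partitions is called the M\"oller transform. We determine the asymptotic singular value decomposition of this transform on polynomials in the multiplicities, with arbitrary coefficients. The squared singular values are the products of the numbers $1,\frac16,\frac1{15},\frac1{28},\ldots$, and the right and left singular functions lie in two quasimodular algebras: the algebra of moment functions and that of shifted symmetric functions. We also show that iterating the transform sends every limit shape to Vershik's curve, at the rate $\frac16$.
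\end{abstract}

\section{Introduction}
The partitions of $n$ label both the irreducible characters $\chi^\lambda$ and the conjugacy classes $\nu$ of the symmetric group on $n$ letters, and each labelling leads to quasimodular forms. Write $\Par$ for the set of all partitions, $\Par(n)$ for those of size $n$, and
\[\langle f\rangle_q=\frac{\sum_{\lambda\in\Par}f(\lambda)\,q^{|\lambda|}}{\sum_{\lambda\in\Par}q^{|\lambda|}}\]
for the \emph{$q$-bracket} of $f:\Par\to\R$. On the side of characters, Bloch and Okounkov \cite{BO} proved that $\langle f\rangle_q$ is quasimodular for all $f$ in the algebra $\Lambda^*$ generated by
\[Q_k(\lambda)=Q_k(\emptyset)+\sum_{i\ge1}\bigl((\lambda_i-i+\tfrac12)^{k-1}-(-i+\tfrac12)^{k-1}\bigr)\qquad(k\ge2).\]
On the side of classes, van Ittersum \cite{vI} proved the same for the algebra $\SA$ generated by
\[S_k(\nu)=S_k(\emptyset)+\sum_{m\ge1}m^{k-1}r_m(\nu)\qquad(k\ge2\text{ even}),\]
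where $r_m(\nu)$ counts the parts of $\nu$ equal to $m$, and for a larger algebra $\TA$ of polynomials in the $r_m$. The constant terms play no role below, and we take real coefficients throughout.

The two sides are linked by the \emph{M\"oller transform} \cite{Zag} and its adjoint,
\[\M f(\lambda)=\sum_{|\nu|=|\lambda|}\frac{\chi^\lambda(\nu)^2}{z_\nu}f(\nu),\qquad
\M^* g(\nu)=\sum_{|\lambda|=|\nu|}\frac{\chi^\lambda(\nu)^2}{z_\nu}g(\lambda),\]
where $z_\nu$ is the order of the centralizer. By the orthogonality relations, the matrix $\M_n=(\chi^\lambda(\nu)^2/z_\nu)_{\lambda,\nu\in\Par(n)}$ is doubly stochastic. Chen, M\"oller and Zagier \cite{CMZ} showed that $\M S_k$ is a moment of the hook lengths and lies in $\Lambda^*$. Beyond this the relation between the two sides has been unclear. The algebras $\TA$ and $\Lambda^*$ share only the polynomials in the size, and it is asked in \cite[\S7.2]{vI} whether the transforms of general elements of $\TA$ have any connection with shifted symmetric functions.

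We show that both algebras can be recovered from the character table, as the two halves of the asymptotic singular value decomposition of $\M$. For $0<q<1$, let $L^2_q$ be the Hilbert space of functions on $\Par$ with norm $\|f\|_q^2=\langle f^2\rangle_q$. On this space $\M$ is a contraction. Let $V_d\subset L^2_q$ be the closure of the space of \emph{all} polynomials of degree at most $d$ in $r_1,r_2,\ldots$. Every element of $\TA$, and every polynomial function on partitions in the sense of \cite{BvI}, lies in some $V_d$. For an even $k\ge2$ and a finite multiset $\vec k$ of such integers, put
\[\gamma_k=\binom k2^{-1},\qquad \gamma_{\vec k}=\prod_{k\in\vec k}\gamma_k .\]

\begin{mainthm}\label{thm:1}
Let $q\to1$.
\begin{enumerate}[\upshape(i)]
\item There is an absolute constant $\delta>0$ such that, uniformly in $d\le(1-q)^{-\delta}$ and in $i$, the $i$th singular value of $\M|_{V_d}$ differs by $o(1)$ from the $i$th largest of the numbers $\gamma_{\vec k}^{1/2}$, where $\vec k$ runs over the multisets with at most $d$ elements.
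\item There are asymptotically orthonormal families $X_{\vec k}\in\SA$ and $Y_{\vec k}\in\Lambda^*$, depending on $q$, such that for fixed $d$, fixed even $w$ and uniformly in $f\in V_d$,
\[\Bigl\|\M f-\sum_{\vec k}\gamma_{\vec k}^{1/2}\langle fX_{\vec k}\rangle_q\,Y_{\vec k}\Bigr\|_q\le\bigl(\gamma_{w+2}^{1/2}+o(1)\bigr)\|f\|_q .\]
The sum is over the multisets of at most $d$ elements of $\{2,4,\ldots,w\}$.
\end{enumerate}
\end{mainthm}

Singular values are defined by the min--max principle. The functions $X_{\vec k}$ and $Y_{\vec k}$ are explicit polynomials of degree $\#\vec k$ in the $S_k$ and the $Q_k$ with $k\le\max\vec k$ even.

Part (ii) gives an asymptotic answer to the question of \cite{vI}: the M\"oller transform of any statistic of bounded degree is approximately shifted symmetric, and it depends only on the projection of that statistic to $\SA$. In part (i), the singular value $1$ occurs $d+1$ times and belongs to the polynomials in the size. Hence every $f\in V_d$ orthogonal to these polynomials satisfies the sharp inequality
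\[\|\M f\|_q^2\le\bigl(\tfrac16+o(1)\bigr)\|f\|_q^2 .\]

The same numbers occur in each large character table separately.

\begin{mainthm}\label{thm:2}
To the finite multisets $\vec k$ of even integers $\ge4$ one can assign eigenvalues of $\M_n^*\M_n$, distinct when counted with multiplicity and defined for $n\geq n_0(\vec k)$, which converge to $\gamma_{\vec k}$ as $n\to\infty$. These limits are
\[1,\ \tfrac16,\ \tfrac1{15},\ \tfrac1{28},\ \tfrac1{36},\ \tfrac1{45},\ \tfrac1{66},\ \tfrac1{90},\ \tfrac1{91},\ \ldots\]
\end{mainthm}

These two theorems concern fluctuations of uniformly random partitions. The constant $\frac16$ also governs partitions which are far from typical. The matrix $\M_n\M_n^*$ defines a Markov chain on $\Par(n)$: from $\lambda$ choose $\nu$ with probability $\chi^\lambda(\nu)^2/z_\nu$, and then $\mu$ with probability $\chi^\mu(\nu)^2/z_\nu$. We record the shape of $\lambda\in\Par(n)$ by the distribution $\kappa_\lambda=\frac1n\sum_{\square\in\lambda}\delta_{c(\square)/\sqrt n}$ of its contents. Vershik's limit shape for uniform partitions \cite{Ver} corresponds to
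\[\kappa_\infty=b^{-1}\log(1+e^{-b|x|})\,dx,\qquad b=\pi/\sqrt6 .\]

\begin{mainthm}\label{thm:3}
Start the chain at partitions $\lambda\in\Par(n)$ for which $\kappa_\lambda$ converges weakly to a probability measure $\kappa_0$. Then the content distribution after $j$ steps converges in probability, as $n\to\infty$, to a probability measure $\kappa_j$. The functions $\varphi_j(s)=1-s^2\int e^{isx}d\kappa_j(x)$ satisfy
\begin{equation}\label{eq:rec}
\varphi_{j+1}(s)=\exp\Bigl(-\int_0^s(s-t)\,\frac{1-|\varphi_j(t)|^2}{t^2}\,dt\Bigr),
\end{equation}
and $\kappa_j\to\kappa_\infty$ as $j\to\infty$. If $\kappa_0$ has a finite second moment, then
\[\sup_{s\ne0}\frac{|\varphi_j(s)-\varphi_\infty(s)|}{s^4}=O(6^{-j})\quad(j\ge1),\qquad
\int x^2d\kappa_j-\frac75=6^{-j}\Bigl(\int x^2d\kappa_0-\frac75\Bigr).\]
\end{mainthm}

We do not remove the bound on the degree in Theorem~\ref{thm:1}. In particular, we do not prove that the list in Theorem~\ref{thm:2} contains all non-zero limit points of the spectrum, although we expect that it does.

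The Gaussian fluctuations on each side separately are known from work of Pittel \cite{Pit} and of Eskin and Okounkov \cite{EO}. Here we describe how the character table couples them. Our main tool is an exact determinantal formula for the matrix of $\M$ between two orthonormal bases (Proposition~\ref{prop:det}). It combines the infinite wedge formalism of \cite{BO,Oko} with Glauber's description of thermal states \cite{Gla}. The following table shows the two sides.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
 &\textbf{classes} &\textbf{characters} &\S\\\hline
independent variables & multiplicities $r_m$ & occupation numbers $\omega_x$ & \ref{par:bos}, \ref{par:fer}\\\hline
orthonormal basis & $e_{\vec m}$ & $G_{\vec x}$ & \ref{par:bos}, \ref{par:fer}\\\hline
singular functions & $X_{\vec k}\in\SA$ & $Y_{\vec k}\in\Lambda^*$ & \ref{par:XY}\\\hline
\end{tabular}
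\end{center}

Section~\ref{sec:pre} collects standard facts. We treat degree one in Section~\ref{sec:one}, and in Section~\ref{sec:all} we reduce all other degrees to it, proving Theorem~\ref{thm:1}. Theorems~\ref{thm:2} and~\ref{thm:3} are proved in Sections~\ref{sec:n} and~\ref{sec:it}. The first singular functions are listed in the appendix.

\section{Preliminaries}\label{sec:pre}
We write $q=e^{-\beta}$ and $N=1/\beta\geq1$, and put $\N=\{1,2,\ldots\}$. The letter $C$ denotes absolute constants, which may change from line to line.

\paragraph{Multiplicities}\label{par:bos}
The $q$-bracket is the expectation for a probability measure on $\Par$ under which the $r_m$ are independent and geometric \cite{Fri}. Their means and standard deviations are
\[\rho_m=\frac1{e^{\beta m}-1},\qquad \sigma_m=\sqrt{\rho_m(1+\rho_m)}=\frac1{2\sinh(\beta m/2)} .\]
Let $\ell_\varepsilon(r)$ be the density of the geometric law of mean $\rho_m+\varepsilon$ with respect to that of mean $\rho_m$, and expand
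\[\ell_\varepsilon(r)=\sum_{j\ge0}(\varepsilon/\sigma_m)^j\,e_{m,j}(r).\]
Then $e_{m,j}$ is a (Meixner) polynomial of degree $j$, and $e_{m,1}=(r-\rho_m)/\sigma_m$. Summing a geometric series gives $\E(\ell_\varepsilon\ell_{\varepsilon'})=(1-\varepsilon\varepsilon'/\sigma_m^2)^{-1}$, so these polynomials are orthonormal.

If $\vec m\in\N^d$ contains $m$ exactly $\alpha_m$ times, put $e_{\vec m}=\prod_me_{m,\alpha_m}(r_m)$ and $\vec m!=\prod_m\alpha_m!$. The $e_{\vec m}$, with $\vec m$ taken up to order, form an orthonormal basis of $L^2_q$. Those with at most $d$ indices form a basis of $V_d$. We identify $e_{\vec m}$ with the normalized indicator function of the set of rearrangements of $\vec m$. In this way
\[V_d=\bigoplus_{j\le d}\mathrm{Sym}^j\ell^2(\N)\subset\bigoplus_{j\le d}\ell^2(\N^j).\]

\paragraph{Maya diagrams}\label{par:fer}
Let $\Z'=\Z+\frac12$. A partition $\lambda$ and a \emph{charge} $c\in\Z$ determine $\omega\in\{0,1\}^{\Z'}$, the indicator function of $\{\lambda_i-i+\frac12+c\}$. Give $\omega$ a weight proportional to $q^{|\lambda|+c^2/2}$. Then $\lambda$ and $c$ are independent, and the $\omega_x$ are independent Bernoulli variables with means and standard deviations
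\[F(x)=\frac1{1+e^{\beta x}},\qquad v_x=\frac1{2\cosh(\beta x/2)} .\]
We have $c=\sum_x(\omega_x-F(x))$. The functions $G_{\vec x}=\prod_{a=1}^s(\omega_{x_a}-F(x_a))/v_{x_a}$, with $x_1,\ldots,x_s$ distinct, form an orthonormal basis of the square-integrable functions of $\omega$. We regard functions of $\lambda$ as functions of $\omega$. As in \S\ref{par:bos}, this gives an isometric embedding of $L^2_q$ into $\bigoplus_s\mathrm{Sym}^s\ell^2(\Z')$. We use the first basis on the source of $\M$ and the second on its target.

\paragraph{The boson--fermion correspondence}\label{par:bf}
For this paragraph see \cite[Ch.~14]{Kac} and \cite[App.~A]{Oko}. The Maya diagrams form an orthonormal basis of the infinite wedge space. Let $\psi_x$ be the operator creating a particle at $x$. The operators $a_m=\sum_x\psi_{x-m}\psi_x^*$ ($m\ne0$) satisfy
\[[a_m,a_l]=m\,\delta_{m+l,0},\qquad a_m^*=a_{-m},\qquad [a_{-m},\psi_x]=\psi_{x+m}.\]
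The subspace of any fixed charge is identified with the ring of symmetric functions in the power sums $p_m$. Here $\lambda$ corresponds to $s_\lambda=\sum_\nu\chi^\lambda(\nu)p_\nu/z_\nu$, and $a_{-m}=p_m$, $a_m=m\,\partial/\partial p_m$ for $m>0$.

Given functions $f$ and $g$ on $\Par$, define operators by $\hat fp_\nu=f(\nu)p_\nu$ and $\check gs_\lambda=g(\lambda)s_\lambda$. Then
\begin{equation}\label{eq:diag}
\M f(\lambda)=(s_\lambda,\hat fs_\lambda),\qquad \M^*g(\nu)=\text{the coefficient of $p_\nu$ in }\check gp_\nu .
\end{equation}
For example, $m\hat r_m=a_{-m}a_m$. The operator $a_m$ removes a border strip of size $m$ in all possible ways, with signs. So if $h_m(\lambda)$ denotes the number of hooks of length $m$, then
\begin{equation}\label{eq:Mr}
m\,\M r_m=h_m=\sum_{x\in\Z'}\omega_x(1-\omega_{x-m}).
\end{equation}

\paragraph{Contents and hook lengths}
Put $\Phi_\lambda(u)=1-4\sin^2(u/2)\sum_{\square\in\lambda}e^{iuc(\square)}$. With $z=iu$ this equals $2\sinh(z/2)\bigl(z^{-1}+\sum_{k\ge2}Q_k(\lambda)z^{k-1}/(k-1)!\bigr)$, so its Taylor coefficients generate $\Lambda^*$. We use two known identities. The first is the generating series of the hook-length moments \cite[Thm.~13.5]{CMZ}: for real $u$,
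\begin{equation}\label{eq:hook}
\sum_{m\ge1}2h_m(\lambda)\cos(mu)=\frac{1-|\Phi_\lambda(u)|^2}{4\sin^2(u/2)} .
\end{equation}
The second is the vertex operator form of the correspondence \cite[Ch.~14]{Kac}:
\begin{equation}\label{eq:vertex}
\check\Phi(u)=[w^0]\exp\Bigl(i\sum_{m\geq1}\frac{2\sin(mu/2)}m\,p_mw^m\Bigr)\exp\Bigl(i\sum_{m\geq1}2\sin(mu/2)\,w^{-m}\frac{\partial}{\partial p_m}\Bigr).
\end{equation}

\begin{lem}\label{lem:adj}
If $g\in\Lambda^*$ has weight at most $D$, where $Q_k$ has weight $k$, then $\M^*g\in V_D$.
\end{lem}
\begin{proof}
By \eqref{eq:vertex}, $\check g$ is a differential operator of order at most $D$ in the $p_m$. By \eqref{eq:diag}, $\M^*g$ is therefore a polynomial of degree at most $D$ in any finite set of multiplicities when the others are fixed. So it is orthogonal to every $e_{\vec m}$ with more than $D$ indices.
\end{proof}

\section{The M\"oller transform in degree one}\label{sec:one}
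\paragraph{The kernel}
Let $K:\ell^2(\N)\to\ell^2(\Z')$ be the matrix $K(x,m)=\E(G_x\,\M e_m)$. It is a compression of $\M$, so $\|K\|\le1$. From \eqref{eq:Mr} we find
\begin{equation}\label{eq:K}
K(x,m)=\frac{v_x\bigl(1-F(x-m)-F(x+m)\bigr)}{m\sigma_m}=\frac{\sigma_m\bigl(F(x+m)+F(x-m)-2F(x)\bigr)}{m\,v_x}.
\end{equation}
The second equality holds because both sides equal $\beta\K(\beta x,\beta m)$, where
\[\K(\xi,\eta)=\frac1{2\eta}\Bigl(\sech\frac{\xi-\eta}2-\sech\frac{\xi+\eta}2\Bigr).\]
This kernel is continuous and bounded by $Ce^{-||\xi|-\eta|/2}/(1+\eta)$. Identify sequences isometrically with step functions of step $\beta$. Then $K$ converges in Hilbert--Schmidt norm to the integral operator $\K:L^2(0,\infty)\to L^2(\R)$. The same bound gives
\begin{equation}\label{eq:rows}
\sum_x\Bigl(\sum_mK(x,m)^2\Bigr)^2\le \frac CN,\qquad\sum_m\Bigl(\sum_xK(x,m)^2\Bigr)^2\le \frac CN.
\end{equation}

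\paragraph{Legendre polynomials}
The limiting operator can be diagonalized explicitly.
\begin{prop}\label{prop:K}
For $k=2,4,\ldots$ there are odd polynomials $A_k$ and $B_k$ of degree $k-1$ such that the functions
\[f_k(\eta)=\frac{A_k(\eta)}{2\sinh(\eta/2)},\qquad g_k(\xi)=\frac{B_k(\xi)}{2\cosh(\xi/2)}\]
form an orthonormal basis of $L^2(0,\infty)$ and an orthonormal system in $L^2(\R)$, respectively, and $\K f_k=\gamma_k^{1/2}g_k$.
\end{prop}
\begin{proof}
For $f\in L^2(0,\infty)$ put $\phi(s)=2\int_0^\infty f(\eta)\,\eta^{-1}\sin(s\eta)\,d\eta$. Then $\phi$ is odd, and $\phi'$ is the Fourier transform of the even extension of $f$. Since $\frac12\sech(\xi/2)$ has Fourier transform $\pi\sech(\pi s)$, the Fourier transform of $\K f$ is $-i\pi\sech(\pi s)\phi(s)$. In the variable $t=\tanh(\pi s)$, Plancherel's theorem gives
\[\|f\|^2=\frac14\int_{-1}^1(1-t^2)\Bigl(\frac{d\phi}{dt}\Bigr)^2dt,\qquad\|\K f\|^2=\frac12\int_{-1}^1\phi^2\,dt .\]
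The odd Legendre polynomials $\phi=P_{k-1}(t)$ are orthogonal for both quadratic forms. By Legendre's equation, the ratio of the second form to the first is $2/(k(k-1))$ on $P_{k-1}$. The system is complete, because the $P'_{k-1}$ span the even polynomials.

For $\phi=P_{k-1}(t)$, the function $\phi'(s)$ is an even polynomial in $t$ of degree $k$ divisible by $1-t^2$. It is thus a combination of the derivatives of $\sech^2(\pi s)$ of orders $0,2,\ldots,k-2$. Up to a constant, $\sech^2(\pi s)$ is the Fourier transform of $\eta/\sinh(\eta/2)$, which gives the form of $f_k$. Likewise $\sech(\pi s)P_{k-1}(t)$ is a combination of the derivatives of $\sech(\pi s)$ of orders $1,3,\ldots,k-1$, which gives the form of $g_k$.
\end{proof}

For the largest singular value we need a rate of convergence.
\begin{lem}\label{lem:top}
One has $1-C/N\le\|K\|\le1$.
\end{lem}
\begin{proof}
The size is linear in the $r_m$ and is fixed by $\M$, while $|\lambda|+c^2/2$ is linear in the $\omega_x$. So $\|K\|$ is at least the correlation of $|\lambda|$ and $|\lambda|+c^2/2$, which is $(1+\Var(c^2/2)/\Var|\lambda|)^{-1/2}$. The two variances are $O(N^2)$ and of order $N^3$.
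\end{proof}

\section{The M\"oller transform in arbitrary degree}\label{sec:all}
\paragraph{A determinantal formula}
Let $T$ be the shift $\delta_x\mapsto\delta_{x+1}$ on $\ell^2(\Z')$, and view $F$ as a diagonal matrix. For a complex sequence $(\zeta_m)$ with finite support, put
\[U=\exp\Bigl(\sum_m(\zeta_mT^m-\bar\zeta_mT^{-m})\Bigr),\qquad H=UFU^*-F .\]
For arbitrary $\vec x\in(\Z')^s$ and $\vec m\in\N^d$, define
\begin{equation}\label{eq:W}
W^{s,d}(\vec x,\vec m)=\frac1{v_{x_1}\cdots v_{x_s}}\prod_{i=1}^d\Bigl(\frac{\sigma_{m_i}}{m_i}\frac{\partial^2}{\partial\zeta_{m_i}\partial\bar\zeta_{m_i}}\Bigr)\det\bigl(H_{x_a,x_b}\bigr)_{a,b=1}^s\,\Big|_{\zeta=0}.
\end{equation}

\begin{prop}\label{prop:det}
If $x_1,\ldots,x_s$ are distinct, then $\E(G_{\vec x}\,\M e_{\vec m})=W^{s,d}(\vec x,\vec m)/\vec m!$. In particular, $\M$ maps $V_d$ to functions of degree at most $2d$ in $\omega$.
\end{prop}
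\begin{proof}
Let $\varrho$ be the density matrix on the infinite wedge proportional to $q^{|\lambda|+c^2/2}$. It is diagonal both in the Schur basis and in the power sum basis. Choose small $\varepsilon_m\ge0$, almost all zero, and let $\ell=\prod_m\ell_{\varepsilon_m}(r_m)$. Letting $G_{\vec x}$ act diagonally on Maya diagrams, we get from \eqref{eq:diag}
\begin{equation}\label{eq:gen}
\sum_{\vec m\text{ up to order}}\E(G_{\vec x}\,\M e_{\vec m})\prod_i\frac{\varepsilon_{m_i}}{\sigma_{m_i}}=\E(G_{\vec x}\,\M\ell)=\Tr(G_{\vec x}\,\hat\ell\varrho).
\end{equation}
In the state $\hat\ell\varrho$ the charge and the oscillators $a_m/\sqrt m$ are independent, and the $m$th oscillator has a geometric occupation number of mean $\rho_m+\varepsilon_m$.

The geometric state of mean $\rho$ of an oscillator is the average of the coherent states over a centred complex Gaussian amplitude of variance $\rho$ \cite{Gla}. Since variances add, it follows that
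\[\hat\ell\varrho=\E_\zeta\bigl(D\varrho D^*\bigr),\qquad D=\exp\Bigl(\sum_m(\zeta_ma_{-m}-\bar\zeta_ma_m)\Bigr),\]
where the $\zeta_m$ are independent complex Gaussians with $\E|\zeta_m|^2=\varepsilon_m/m$.

On the fermionic side, $\varrho$ is the quasi-free state with covariance matrix $F$. By \S\ref{par:bf}, conjugation by $D$ acts on the $\psi_x$ through $U$, so $D\varrho D^*$ is quasi-free with covariance $UFU^*$. By Wick's theorem the expectation of $\omega_{x_1}\cdots\omega_{x_s}$ in this state is the corresponding principal minor of $UFU^*$. Expanding the product, the expectation of $\prod_a(\omega_{x_a}-F(x_a))$ is the principal minor of $H$. Thus \eqref{eq:gen} equals $\E_\zeta\det(H_{x_a,x_b})/\prod_av_{x_a}$.

The determinant is smooth in $\zeta$ with bounded derivatives, and by the heat equation $\partial/\partial\varepsilon_m$ acts on its average as $m^{-1}\partial^2/\partial\zeta_m\partial\bar\zeta_m$. Differentiating at $\varepsilon=0$ gives the formula. Finally, $H$ vanishes at $\zeta=0$, so $W^{s,d}=0$ for $s>2d$.
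\end{proof}

Put $\Delta_lF(x)=F(x+l)-F(x)$. Attach the \emph{step} $m$ to $\partial/\partial\zeta_m$ and the step $-m$ to $\partial/\partial\bar\zeta_m$. The derivatives of $H$ at $\zeta=0$ are iterated commutators of $F$ with powers of $T$. Hence a derivative of $H_{y,x}$ with steps $l_1,\ldots,l_j$ ($j\ge1$) equals
\[\pm\Delta_{l_1}\cdots\Delta_{l_j}F(x)\quad\text{if } y=x+l_1+\cdots+l_j,\]
and vanishes otherwise.

\begin{lem}\label{lem:entry}
Let $j\ge1$, let $l_1,\ldots,l_j$ be non-zero integers, $y=x+\sum l_i$ and $L=\sum|l_i|$. Then
\[\frac{|\Delta_{l_1}\cdots\Delta_{l_j}F(x)|}{(v_xv_y)^{1/2}}\prod_i\Bigl(\frac{\sigma_{|l_i|}}{|l_i|}\Bigr)^{1/2}\le C^jj!\,\exp\Bigl(-\frac{\bigl||x|+|y|-L\bigr|}{4N}\Bigr)\prod_i(N+|l_i|)^{-1/2}.\]
\end{lem}
\begin{proof}
The points at which $F$ is evaluated span an interval of length $L$ with midpoint $(x+y)/2$. Let $R$ be its distance from $0$. By Cauchy's estimate, $|F^{(i)}(t)|\le C^ii!\,N^{-i}e^{-|t|/N}$ for $i\ge1$. Moreover, one of $F$ and $1-F$ is at most $e^{-R/N}$ on the whole interval. Writing each difference with $|l_i|\le N$ as the integral of a derivative, we obtain
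\[|\Delta_{l_1}\cdots\Delta_{l_j}F(x)|\le C^jj!\,e^{-R/N}\prod_i\min(1,|l_i|/N).\]
We also have $(\sigma_m/m)^{1/2}\min(1,m/N)\le C(N+m)^{-1/2}e^{-m/4N}$ and $v_x\ge\frac12e^{-|x|/2N}$. This proves the claim with exponent $(|x|+|y|-L-4R)/4N$. If $R>0$, then $|x|+|y|=L+2R$. If $R=0$, then $|x|+|y|=\max(|x+y|,|x-y|)\le L$. In both cases the exponent is the one stated.
\end{proof}

\paragraph{Diagrams}
Expand the determinant in \eqref{eq:W} and apply the Leibniz rule. The terms are indexed by \emph{diagrams}. A diagram consists of a permutation $\tau$ of $\{1,\ldots,s\}$ and a distribution of the $2d$ derivatives over the entries $H_{x_{\tau(a)},x_a}$, in which every entry receives at least one derivative.

We view $1,\ldots,s$ as the vertices of a graph with $d$ edges: the $i$th edge joins the vertices receiving $\partial/\partial\zeta_{m_i}$ and $\partial/\partial\bar\zeta_{m_i}$. Loops are allowed, and every vertex lies on an edge. The term belonging to the diagram vanishes unless
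\begin{equation}\label{eq:flow}
x_{\tau(a)}-x_a=t_a\qquad(a=1,\ldots,s),
\end{equation}
where $t_a$ is the sum of the steps at $a$. Loops do not contribute to $t_a$.

Call a vertex \emph{trivial} if it is fixed by $\tau$, carries exactly one loop, and meets no other edge. By \eqref{eq:K}, a trivial vertex contributes the factor $K(x_a,m_i)$. A diagram without trivial vertices is called \emph{reduced}.

\begin{lem}\label{lem:reduced}
The matrix $\ell^2(\N^d)\to\ell^2((\Z')^s)$ belonging to a reduced diagram with $d\ge1$ edges has norm at most $(Cd^CN^{-1/4})^d$.
\end{lem}
\begin{proof}
Split $\N^d$ into $d!$ sets according to the order of $m_1,\ldots,m_d$, breaking ties by the index. It suffices to treat one of these sets. Choose a spanning forest $\mathscr F$ of the graph greedily, in decreasing order of the $m_i$. Then $\mathscr F$ contains the largest non-loop edge at every vertex that has one.

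By Lemma~\ref{lem:entry}, the matrix is bounded entrywise by $(Cd)^{Cd}W_1W_2$, where
\[W_1=\prod_{i\in\mathscr F}\frac1{N+m_i}\prod_{a=1}^s\exp\Bigl(-\frac{\bigl||x_a|+|x_{\tau(a)}|-L_a\bigr|}{4N}\Bigr),\qquad W_2=\prod_{i\notin\mathscr F}\frac1{N+m_i}\]
if \eqref{eq:flow} holds, and $W_1=W_2=0$ otherwise. Here $L_a$ depends only on $\vec m$. By the Cauchy--Schwarz inequality, the squared norm of the entrywise product $W_1W_2$ is at most
\[\Bigl(\sup_{\vec m}\sum_{\vec x}W_1^2\Bigr)\Bigl(\sup_{\vec x}\sum_{\vec m}W_2^2\Bigr).\]
Given $\vec x$ and the $m_i$ with $i\notin\mathscr F$, the equations \eqref{eq:flow} determine the remaining $m_i$. So the second factor is at most $N^{|\mathscr F|-d}$.

Given $\vec m$, the equations \eqref{eq:flow} leave at most one free site $x_a$ in each cycle of $\tau$. We keep only the exponential factor of that vertex. Its square, summed over $x_a$, is at most $C(N+|t_a|)$. Now $t_a=0$ if all edges at $a$ are loops, and otherwise $|t_a|\le d\,m_i$, where $i\in\mathscr F$ is the largest non-loop edge at $a$. Each edge has this role for at most two vertices. If $\tau$ has $e$ cycles, the first factor is therefore at most
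\[\sup_{\vec m}\ (Cd)^{e}N^{e}\prod_{i\in\mathscr F}\frac{(1+m_i/N)^2}{(N+m_i)^2}=(Cd)^eN^{e-2|\mathscr F|}.\]
If the graph has $g$ components, then $|\mathscr F|=s-g$. The squared norm of the matrix is thus at most $(Cd)^{Cd}N^{-(s-e)-(d-g)}$.

It remains to show that $(s-e)+(d-g)\ge d/2$ when the matrix is non-zero. A component with $j\ge2$ edges contributes $j-1\ge j/2$ to $d-g$. A component with one edge contains a vertex moved by $\tau$. For a loop this holds because the diagram is reduced, and otherwise it follows from \eqref{eq:flow}, as $t_a=\pm m_i\ne0$. Since $s-e$ is at least half the number of moved vertices, the inequality follows.
\end{proof}

\paragraph{The singular values}
Write $\Gamma_d(K)=\bigoplus_{j\le d}K^{\otimes j}$, acting on symmetric tensors. With the identifications of \S\S\ref{par:bos}--\ref{par:fer}, we can compare this operator with $\M$.

\begin{thm}\label{thm:main}
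There is an absolute constant $C_0$ such that $\|\M|_{V_d}-\Gamma_d(K)\|\le C_0d^{C_0}N^{-1/4}$ for all $d\geq1$.
\end{thm}
\begin{proof}
Both operators are contractions, so we may assume that the right-hand side is at most $2$. At the cost of a factor $d$, it suffices to consider the span of the $e_{\vec m}$ with exactly $d$ indices. By Proposition~\ref{prop:det}, the component of $\M$ from this space to degree $s$ is
\[P\,\frac{W^{s,d}}{\sqrt{s!\,d!}}\,R.\]
Here $P$ restricts to tuples $\vec x$ with distinct entries and $R$ multiplies by $(\vec m!)^{-1/2}$. Both are contractions.

The $d!$ diagrams all of whose vertices are trivial contribute $PK^{\otimes d}R$. The operators $1-P$ and $1-R$ are supported on tuples with a repeated entry. The two sums in \eqref{eq:rows} are the squared Hilbert--Schmidt norms of $K\otimes K$ restricted to $x_1=x_2$ and to $m_1=m_2$. Summing over the pairs of positions and using $\|K\|\le1$, we find $\|PK^{\otimes d}R-K^{\otimes d}\|\le CdN^{-1/2}$.

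Any other diagram consists of $j$ trivial vertices and a reduced diagram with $d_0=d-j\ge1$ edges and $s_0=s-j\le2d_0$ vertices. Up to permuting coordinates, its matrix is the tensor product of $K^{\otimes j}$ with the matrix of the reduced diagram. A given reduced diagram arises $\binom sj\binom djj!$ times, and
\[\frac1{\sqrt{s!\,d!}}\binom sj\binom djj!\le\Bigl(\frac{s!}{j!}\cdot\frac{d!}{j!}\Bigr)^{1/2}\le(2d)^{2d_0}.\]
There are at most $(Cd_0)^{Cd_0}$ reduced diagrams with $d_0$ edges. By Lemma~\ref{lem:reduced}, the total contribution of these terms, over all $s$, has norm at most $\sum_{d_0\ge1}(Cd^CN^{-1/4})^{d_0}$. This proves the theorem for sufficiently large $C_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}(i)]
Take $\delta<\min(1,1/(4C_0))$. By Theorem~\ref{thm:main} we may replace $\M|_{V_d}$ by $\Gamma_d(K)$. Its singular values are the products of at most $d$ singular values $s_1\ge s_2\ge\cdots$ of $K$, with repetitions allowed. By Proposition~\ref{prop:K}, $\epsilon=\sup_i|s_i-\gamma_{2i}^{1/2}|$ tends to $0$. In particular $s_2\le\frac12$ eventually, so a product of $j$ factors other than $s_1$ differs from its limit by at most $j2^{1-j}\epsilon\le\epsilon$. Finally, $s_1^d\to1$ by Lemma~\ref{lem:top}.
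\end{proof}

\paragraph{The singular functions}\label{par:XY}
Let $\omega^0$ be the Maya diagram of $\lambda$ with charge zero. With $A_k$ and $B_k$ as in Proposition~\ref{prop:K}, define
\[X_k=\sqrt\beta\sum_{m\geq1}A_k(\beta m)(r_m-\rho_m),\qquad Y_k=\sqrt\beta\sum_{x\in\Z'}B_k(\beta x)\bigl(\omega^0_x-F(x)\bigr).\]
As $A_k$ and $B_k$ are odd, $X_k$ is a linear combination of $1,S_2,\ldots,S_k$, and $Y_k$ of $1,Q_2,Q_4,\ldots,Q_k$. Let $\mathrm{He}_j$ be the orthonormal polynomials for the standard Gaussian law. If $\vec k$ contains $k$ exactly $j_k$ times, put
\[X_{\vec k}=\prod_k\mathrm{He}_{j_k}(X_k)\in\SA,\qquad Y_{\vec k}=\prod_k\mathrm{He}_{j_k}(Y_k)\in\Lambda^* .\]
Write $f_{\vec k}$ and $g_{\vec k}$ for the normalized symmetric tensor products of the $f_k$ and of the $g_k$, with $k\in\vec k$.

\begin{lem}\label{lem:herm}
Viewed as tensors of step functions, $X_{\vec k}\to f_{\vec k}$ and $Y_{\vec k}\to g_{\vec k}$ in norm as $q\to1$. The degree of $Y_{\vec k}$ in $\omega$ is bounded independently of $q$.
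\end{lem}
\begin{proof}
We use the classical argument for symmetric statistics \cite{RV}. Write $X_k=\sum_mX_{k,m}$. The summands are independent and centred, with $L^p$ norms $O_p(\sqrt\beta\,e^{-\beta m/2p})$. Hence $X_k$ is bounded in every $L^p$. Moreover, $\sum_mX_{k,m}X_{l,m}\to\delta_{k,l}$ in every $L^p$, and the analogous sums with three or more factors tend to zero.

Consider the sum of $X_{k_1,m_1}\cdots X_{k_d,m_d}$ over distinct $m_1,\ldots,m_d$, divided by $(\prod_kj_k!)^{1/2}$. As a tensor it converges to $f_{\vec k}$. By inclusion--exclusion it is a polynomial in the sums just considered. Replacing those with at least two factors by their limits gives $X_{\vec k}$.

The same proof applies to $\widetilde Y_k=\sqrt\beta\sum_xB_k(\beta x)(\omega_x-F(x))$. Since $\omega^0_x=\omega_{x+c}$,
\[Y_k=\sqrt\beta\sum_xB_k(\beta x-\beta c)\bigl(\omega_x-F(x)\bigr)+\sqrt\beta\,J(c),\qquad J(c)=\sum_xB_k(\beta x)\bigl(F(x+c)-F(x)\bigr).\]
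The function $J$ is even and vanishes at $0$. Its difference $J(c+1)-J(c)=\sum_xB_k(\beta x-\beta c)\Delta_1F(x)$ is a polynomial in $\beta c$ with bounded coefficients. So $J$ is a polynomial, and $J(c)=O(\beta c^2(1+|\beta c|)^k)$. As $c$ is linear in $\omega$ and is $O(\beta^{-1/2})$ in every $L^p$, the function $Y_k$ has bounded degree and $Y_k-\widetilde Y_k=O(\sqrt\beta)$ in every $L^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}(ii)]
For fixed $d$, Theorem~\ref{thm:main} and Section~\ref{sec:one} show that $\M|_{V_d}$, extended by zero on the orthogonal complement of the step functions, converges in norm to $\Gamma_d(\K)$. The latter maps the orthonormal basis $f_{\vec k}$ to $\gamma_{\vec k}^{1/2}g_{\vec k}$. The part belonging to multisets with an element larger than $w$ has norm at most $\gamma_{w+2}^{1/2}$. Apply Lemma~\ref{lem:herm} to the finitely many remaining terms.
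\end{proof}

By Lemma~\ref{lem:adj}, $\M^*Y_{\vec k}$ lies in some $V_D$ with $D$ independent of $q$, and hence equals $(\M|_{V_D})^*Y_{\vec k}$. So the same convergence gives, for the full adjoint,
\begin{equation}\label{eq:approx}
\|\M X_{\vec k}-\gamma_{\vec k}^{1/2}Y_{\vec k}\|_q\to0,\qquad\|\M^*Y_{\vec k}-\gamma_{\vec k}^{1/2}X_{\vec k}\|_q\to0 .
\end{equation}

\begin{remark}
Any amount of noise can replace the bound on the degree. For $0<\theta<1$, let $\mathcal N_\theta$ multiply $e_{\vec m}$ by $\theta^{d}$ when $\vec m\in\N^d$. This operator has norm $\theta^{d+1}$ on the complement of $V_d$. Hence the singular values of $\M\mathcal N_\theta$ on all of $L^2_q$ converge to the numbers $\theta^{\#\vec k}\gamma_{\vec k}^{1/2}$.
\end{remark}

\section{Partitions of a fixed size}\label{sec:n}
\paragraph{Restricting polynomials}
Let $\|\cdot\|_n$ be the $L^2$ norm for the uniform probability measure on $\Par(n)$, and take $\beta=\pi/\sqrt{6n}$. Then $\E|\lambda|=n+O(N)$, and $\mathbb P(|\lambda|=n)$ is of order $N^{-3/2}$ \cite{Fri}. The event $c=0$ is independent of $\lambda$ and has probability of order $N^{-1/2}$.

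\begin{lem}\label{lem:restrict}
Let $f\in L^2_q$ have degree at most $d$, either in the $r_m$ or in the $\omega_x$. Then $\|f\|_n\le C\,2^d\|f\|_q$.
\end{lem}
\begin{proof}
Let $u=\prod_iu_i$ be a product of functions of modulus one of the individual independent variables. We first show that, for $f$ and $f'$ of degree at most $d$,
\begin{equation}\label{eq:osc}
|\E(ff'u)|\le4^d\|f\|_q\|f'\|_q\exp\Bigl(-\frac38\sum_i\bigl(1-|\E u_i|\bigr)\Bigr).
\end{equation}
Let $Z=\bigotimes_iZ_i$ multiply the basis elements of degree $j$ by $2^{-j}$. Then $Z_i^2\le\frac14+\frac34\Pi_i$, where $\Pi_i$ is the projection to the constants. Self-adjoint operators satisfy $\|AB\|\le\frac12\|A^2+B^2\|$ \cite{BK}. Taking $A=Z_i$ and $B=u_iZ_i\bar u_i$, we get
\[\|Z_iu_iZ_i\|\le\tfrac14+\tfrac38\|\Pi_i+u_i\Pi_i\bar u_i\|=1-\tfrac38\bigl(1-|\E u_i|\bigr).\]
Since $\|Z^{-1}f\|_q\le2^d\|f\|_q$, this gives \eqref{eq:osc}.

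For the multiplicities take $u=e^{i\theta|\lambda|}$ with $|\theta|\le\pi$. The sum in \eqref{eq:osc} is then
\[\gg\sum_{N\le m\le2N}\sin^2(m\theta/2)\gg\min(N,N^3\theta^2).\]
Fourier inversion gives $\E(f^2\,;\,|\lambda|=n)\le C4^dN^{-3/2}\|f\|_q^2$, as required.

For Maya diagrams take $u=\exp\bigl(i\sum_x(\theta'+\theta(x+\frac12))(\omega_x-1_{x<0})\bigr)$ with $|\theta|,|\theta'|\le\pi$. Now the sum is
\[\gg\sum_{1\le j\le 2N}\sin^2\bigl((\theta'+j\theta)/2\bigr)\gg\min(N,N\theta'^2+N^3\theta^2).\]
Inversion in both variables gives $\E(f^2\,;\,c=0,\ |\lambda|=n)\le C4^dN^{-2}\|f\|_q^2$.
\end{proof}

\paragraph{The eigenvalues}
We can now pass from the $q$-bracket to a single character table.
\begin{proof}[Proof of Theorem~\ref{thm:2}]
The first difference in \eqref{eq:approx} has bounded degree in $\omega$, by Proposition~\ref{prop:det} and Lemma~\ref{lem:herm}. The second has bounded degree in the $r_m$, by Lemma~\ref{lem:adj}. By Lemma~\ref{lem:restrict}, both tend to zero in $\|\cdot\|_n$. As $\M_n^*$ is a contraction,
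\[\|\M_n^*\M_nX_{\vec k}-\gamma_{\vec k}X_{\vec k}\|_n\to0 .\]
By the spectral theorem, it remains to show that the $X_{\vec k}$ with $2\notin\vec k$ are asymptotically orthonormal on $\Par(n)$. With $\Sigma^2=\Var|\lambda|$, we have
\[2\pi\Sigma\;\E(X_{\vec k}X_{\vec l}\,;\,|\lambda|=n)=\int_{-\pi\Sigma}^{\pi\Sigma}\E\bigl(X_{\vec k}X_{\vec l}\,e^{it(|\lambda|-n)/\Sigma}\bigr)\,dt .\]
By Lyapunov's theorem, $X_2,X_4,\ldots$ converge jointly to independent standard Gaussians, and all their moments stay bounded. Moreover, $(|\lambda|-n)/\Sigma=\pm X_2+o(1)$ in $L^2$. The integrand therefore tends to $\delta_{\vec k,\vec l}\,e^{-t^2/2}$, and \eqref{eq:osc} allows us to pass to the limit under the integral. Dividing by the case $\vec k=\vec l=\emptyset$ completes the proof.
\end{proof}

\section{Iterating the transform on Young diagrams}\label{sec:it}
\paragraph{From a character to a class}
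In this section $\lambda\in\Par(n)$ is arbitrary, and $\lambda\to\nu\to\mu$ is one step of the chain.

\begin{lem}\label{lem:row}
For real numbers $b_m$, the variable $\sum_mb_mr_m(\nu)$ has mean $\sum_mb_mh_m(\lambda)/m$ and variance at most $2\sum_m(b_m/m)^2h_m(\lambda)(m+\sqrt{2n})$.
\end{lem}
\begin{proof}
The mean is given by \eqref{eq:Mr}. By \eqref{eq:diag}, the variance is the squared norm of the component of $\sum_m(b_m/m)a_{-m}a_ms_\lambda$ orthogonal to $s_\lambda$.

Of two cells with the same hook length, one lies strictly north-east of the other. So $\lambda$ contains a staircase with $h_m$ rows, and $h_m\le\sqrt{2n}$. A partition has $m+h_m$ addable border strips of size $m$. Hence $a_{-m}a_ms_\lambda$ is a signed sum of at most $h_m(\lambda)(m+\sqrt{2n})$ Schur functions. Each term other than $s_\lambda$ is obtained by moving two particles to two empty sites. Such a term arises at most twice, counting all $m$ together, since there are two ways to match the particles with the sites.
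\end{proof}

Put $w_m=\min(m/n,1/m)$. Then $\sum_mw_mr_m\le1$ and $(w_m/m)^2(m+\sqrt{2n})\le Cn^{-3/2}$. Since $\sum_mh_m=n$, the lemma gives
\begin{equation}\label{eq:conc}
\E\sum_mw_m^2r_m^2=O(n^{-1/2}),\qquad\Var\Bigl(\sum_mb_mr_m\Bigr)=O(n^{-1/2})\quad\text{if }b_m=O(w_m).
\end{equation}

\paragraph{From a class to a character}
For the classes which occur here, the second half of the step is a direct computation with \eqref{eq:vertex}. Put $\Psi_\nu(u)=\sum_m4\sin^2(mu/2)\,r_m(\nu)/m$.

\begin{lem}\label{lem:col}
Fix real $s$ and $t$ with $s+t\ne0$, and let $u=s/\sqrt n$ and $v=t/\sqrt n$. Then
\[\E\bigl(\Phi_\mu(u)\Phi_\mu(v)\mid\nu\bigr)=e^{-\Psi_\nu(u)-\Psi_\nu(v)}+O\Bigl(\frac{\log n}{\sqrt n}+\Bigl(\sum_mw_m^2r_m^2\Bigr)^{1/2}\Bigr).\]
\end{lem}
\begin{proof}
Write $\alpha_m=2\sin(mu/2)$ and $\alpha_m'=2\sin(mv/2)$. The coefficient of $p^r$ in $e^{Ap}e^{B\,\partial/\partial p}p^r$ is $L_r(-AB)$, where $L_r$ is the Laguerre polynomial. We normally order the product of two copies of \eqref{eq:vertex} and use \eqref{eq:diag}. This shows that the left-hand side is the constant term in $z$ of
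\[\Bigl(1-\alpha_1\alpha_1'\sum_{j\ge1}\frac{\sin(j(u+v)/2)}{\sin((u+v)/2)}z^j\Bigr)\prod_mL_{r_m}(y_m),\qquad y_m=\frac{\alpha_m^2+\alpha_m'^2+\alpha_m\alpha_m'(z^m+z^{-m})}m,\]
where the first factor is the expansion of $\exp(-\sum_m\alpha_m\alpha_m'z^m/m)$.

On $|z|=1$ we have $y_m=O(w_m)$, so the product over $m$ is bounded. It is a Laurent polynomial of degree at most $n$, so we may truncate the sum over $j$ at $n$. By the usual estimate for the Dirichlet kernel, the first factor then differs from $1$ by $O(n^{-1/2}\log n)$ in $L^1$ of the circle.

Since $L_r(y)=1-ry+O(r^2y^2)$ for bounded $ry$, the product equals $\exp(-\sum_mr_my_m)+O(\sum_mw_m^2r_m^2)$. Finally, $\sum_mr_my_m$ has constant term $\Psi_\nu(u)+\Psi_\nu(v)$, and by Parseval's identity its non-constant part has mean square $O(\sum_mw_m^2r_m^2)$.
\end{proof}

\paragraph{Vershik's curve as an attractor}
The distance used below is of the type introduced for the Boltzmann equation in \cite{GTW}.

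\begin{proof}[Proof of Theorem~\ref{thm:3}]
By assumption $\Phi_\lambda(s/\sqrt n)\to\varphi_0(s)$. By Lemma~\ref{lem:row} and \eqref{eq:hook},
\[\E\Psi_\nu(u)=\sum_mh_m\frac{4\sin^2(mu/2)}{m^2}=\int_0^u(u-v)\frac{1-|\Phi_\lambda(v)|^2}{4\sin^2(v/2)}\,dv .\]
The last fraction is bounded by $2n$ in absolute value. So for $u=s/\sqrt n$ this expression converges to the integral in \eqref{eq:rec}, which is therefore non-negative. Define $\varphi_1$ by \eqref{eq:rec}. By \eqref{eq:conc} and Lemma~\ref{lem:col},
\[\E\bigl(\Phi_\mu(s/\sqrt n)\,\Phi_\mu(t/\sqrt n)\bigr)\to\varphi_1(s)\varphi_1(t)\qquad(s+t\ne0).\]
Taking $t=0$, we see that the characteristic function of $\E\kappa_\mu$ tends to $(1-\varphi_1(s))/s^2$. This function tends to $1$ as $s\to0$, so by L\'evy's theorem it is the characteristic function of a probability measure $\kappa_1$. By Fourier inversion and dominated convergence, the integral of any Schwartz function against $\kappa_\mu$ has variance tending to zero. Hence $\kappa_\mu\to\kappa_1$ in probability. Passing to almost surely convergent subsequences, we obtain the statement for all $j$ by induction.

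The measure $\kappa_\infty$ has $\varphi_\infty(s)=\sqrt6s/\sinh(\sqrt6s)$. This function satisfies $(\log\varphi_\infty)''=-(1-\varphi_\infty^2)/s^2$, so it is a fixed point of \eqref{eq:rec}. For $j\ge1$ we have $0<\varphi_j\le1$. Put $\epsilon_j(s)=|\varphi_j(s)-\varphi_\infty(s)|/s^2$, which is at most $2$ and tends to $0$ with $s$. The function $e^{-x}$ is $1$-Lipschitz on $x\ge0$, and $|\varphi_j^2-\varphi_\infty^2|\le2|\varphi_j-\varphi_\infty|$. Therefore
\[\epsilon_{j+1}(s)\le\int_0^12(1-t)\,\epsilon_j(st)\,dt .\]
Iterating gives $\epsilon_{j+1}(s)\le\E\,\epsilon_1(st_1\cdots t_j)$, where the $t_i$ are independent with density $2(1-t)$ on $[0,1]$. The right-hand side tends to zero, so $\kappa_j\to\kappa_\infty$.

If $\kappa_j$ has a finite second moment $M_j$, then $|\varphi_j(s)|^2=1-2s^2+(M_j+1)s^4+o(s^4)$. Substituting this in \eqref{eq:rec} gives $M_{j+1}=(M_j+7)/6$, which is the last formula of the theorem. It also gives $\epsilon_1(s)=O(s^2)$. As $\E t_i^2=\frac16$, we conclude that $\epsilon_j(s)=O(6^{-j}s^2)$.
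\end{proof}

\appendix
\section{Table of singular functions up to weight 6}
By Proposition~\ref{prop:K}, the $A_k$ and $B_k$ are the odd orthogonal polynomials for the weights $\sinh^{-2}(\eta/2)$ and $\cosh^{-2}(\xi/2)$. We list them up to a scalar. The last two columns give $X_k$ and $Y_k$ on $\Par(n)$, for $\beta=\pi/\sqrt{6n}$, up to a scalar and an additive constant.
\[\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|l|l|l|l}
k&\gamma_k&A_k&B_k&X_k&Y_k\\\hline
2&1&\eta&\xi&S_2&Q_2\\
4&\frac16&\eta^3-\frac45\pi^2\eta&\xi^3-\frac75\pi^2\xi&S_4&Q_4\\
6&\frac1{15}&\eta^5-\frac{20}3\pi^2\eta^3+\frac{64}{21}\pi^4\eta&\xi^5-\frac{70}9\pi^2\xi^3+\frac{407}{63}\pi^4\xi&S_6-40nS_4&Q_6-\frac{140}3nQ_4
\end{array}\]

\end{document}
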